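# The sharp constant in Dor's theorem, and small isomorphisms of $L^1$ and its quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an embedding of one $L^1$-space into another has complemented range whenever its distortion is less than $2$ (real scalars) or $\pi/2$ (complex scalars). Both constants are best possible, and the conclusion fails at the endpoint. Below the threshold we determine the worst projection constant exactly. We also strengthen the theorems of Godefroy, Kalton and Li on near-isometries of $L^1$ and on isomorphisms between quotients of $L^1$ by small subspaces.

## 1. Introduction

Scalars are real or complex, subspaces are closed, and $L^1=L^1[0,1]$ with Lebesgue measure $m$. We consider operators $T:L^1(\mu)\to L^1(\nu)$ satisfying

$$\|f\|\le \|Tf\|\le \alpha\|f\|\qquad\text{for all } f. \tag{1}$$

A subspace $X\subset L^1$ is *small* [GKL] if $1_FX\ne L^1(F)$ for every set $F$ of positive measure. We write $Q_X:L^1\to L^1/X$ for the quotient map, $B_X$ for the unit ball, and $d_H$ for Hausdorff distance.

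### Previous results

The following are the best results I know of. See [W] for a survey that covers [GKL].

* **Complementation.** Dor [D] proved that the range of $T$ is complemented if $\alpha<\sqrt2$, and for real scalars if $\alpha<1.6$. Godefroy, Kalton and Li gave another proof with the constant $\sqrt2$ [GKL, Theorem II.3]. Bourgain [B] showed that the conclusion fails for some large $\alpha$.

* **Near-isometries.** Alspach [Al] proved that an operator $T:L^1\to L^1$ satisfying (1) is close to an isometric embedding when $\alpha$ is close to $1$. By [GKL, Theorem II.7], the distance is at most $13(\alpha-1)$ for $\alpha\le1.08$.

* **Quotients.** Let $X,Y$ be small, and let $S:L^1/X\to L^1/Y$ satisfy $\|S\|,\|S^{-1}\|<1+\delta$ with $\delta<1/25$. By [GKL, Theorem IV.3], there is an automorphism $U$ of $L^1$ with
$$\|U\|\|U^{-1}\|\le\frac{1+\delta}{1-25\delta},\qquad d_H(UB_X,B_Y)\le\frac{71\delta}{1-25\delta}.$$

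### New results

Put $\kappa=2$ for real scalars and $\kappa=\pi/2$ for complex scalars.

**Theorem 1.**

(a) *If $T:L^1(\mu)\to L^1(\nu)$ satisfies (1) with $1\le\alpha<\kappa$, then $T$ has a left inverse of norm at most $(\kappa-1)/(\kappa-\alpha)$. Hence there is a projection onto its range of norm at most*
$$\Lambda(\alpha)=\frac{(\kappa-1)\,\alpha}{\kappa-\alpha}.$$

(b) *For every $\alpha\in[1,\kappa)$, both bounds are best possible, even among operators $\ell_1^n\to\ell_1^N$ with $n,N$ arbitrary.*

(c) *There are operators $\ell_1\to\ell_1$ and $L^1\to L^1$ that satisfy (1) with $\alpha=\kappa$ and have uncomplemented range.*

**Theorem 2.** *If $T:L^1\to L^1$ satisfies (1), there is a linear isometric embedding $J:L^1\to L^1$ with*
$$\|T-J\|\le\frac{\kappa+1}{\kappa-1}\,(\alpha-1).$$

The constant is $3$ for real scalars and less than $4.51$ for complex scalars.

**Theorem 3.**

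(a) *Let $X,Y\subset L^1$ be small. Let $S:L^1/X\to L^1/Y$ be a linear bijection with $\|\xi\|\le\|S\xi\|\le\lambda\|\xi\|$, where $\lambda<2$. Then there is a surjective linear isometry $J$ of $L^1$ such that*
$$\|SQ_X-Q_YJ\|\le\lambda-1\qquad\text{and}\qquad d_H(JB_X,B_Y)\le2(\lambda-1).$$

(b) *For every $\lambda>1$ there are non-isomorphic small subspaces $X,Y$ such that the Banach–Mazur distance between $L^1/X$ and $L^1/Y$ is less than $\lambda$.*

In the notation of [GKL, Theorem IV.3], part (a) extends the range from $\delta<1/25$ to $\delta<\sqrt2-1$. It also replaces $U$ by an isometry and lowers the Hausdorff bound to $4\delta+2\delta^2$. Part (b) shows that no smallness of $\delta>0$ guarantees an automorphism with $UX=Y$. I do not claim that the constants in Theorems 2 and 3 are optimal.

**Notation.** The duality between $L^1$ and $L^\infty$ is $\int fg$. Let $\mathbb G$ be the group of scalars of modulus one, and put $\theta=1/\kappa$. If $w$ is uniformly distributed on $\mathbb G$, then
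$$\mathbb E|1+w|=2\theta.$$
Both halves of Theorem 1 come from this identity.

## 2. Proof of Theorem 1(a)

Like Dor, we use random signs and end with a diagonally dominant matrix. The improvement comes from truncating functionals that satisfy the following pairwise bound.

**Lemma 4.** *Suppose $f_1,\dots,f_n\in L^1(\nu)$ satisfy $\|\sum a_if_i\|\ge\sum|a_i|$ for all scalars $a_i$. Then there are $g_1,\dots,g_n\in L^\infty(\nu)$ with*
$$\int g_if_i\,d\nu=1,\qquad |g_i|\le1,\qquad |g_i|+|g_j|\le2\theta\quad(i\ne j).$$

*Proof.* Restricting to the union of the supports, we may assume that $\nu$ is $\sigma$-finite. Let $\mathbb G_k$ be the group of $k$-th roots of unity, with $k=2$ in the real case. For each $z\in\mathbb G_k^n$, the Hahn–Banach theorem gives $\phi_z\in L^\infty(\nu)$ with $|\phi_z|\le1$ and $\int\phi_zf_i=z_i$ for all $i$.

Averaging over $z$, put $g_i=\mathbb E_z\,\overline{z_i}\,\phi_z$. Then $\int g_if_i=1$ and $|g_i|\le1$. For $i\ne j$ we have, pointwise,
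$$|g_i|+|g_j|=\max_{u\in\mathbb G}|g_i+ug_j|\le c_k:=\max_{u\in\mathbb G}\frac1k\sum_{\zeta\in\mathbb G_k}|1+u\zeta|.$$
In the real case $c_2=1=2\theta$. In the complex case these Riemann sums converge uniformly in $u$, so $c_k\to2\theta$. We then take a weak\* cluster point of $(g_1,\dots,g_n)$ as $k\to\infty$. The condition $|g_i|+|g_j|\le c$ is weak\* closed, because it says that $\|g_i+ug_j\|_\infty\le c$ for all $u\in\mathbb G$. ∎

First let $T:\ell_1^n\to L^1(\nu)$ satisfy (1) with $\alpha<\kappa$. Apply Lemma 4 to $f_i=Te_i$, and put
$$h_i=\frac{g_i}{|g_i|}\,(\kappa|g_i|-1)_+ ,$$
with $h_i=0$ where $g_i=0$. Since $\kappa|g_i|+\kappa|g_j|\le2$, the $h_i$ have disjoint supports. Also $|h_i|\le\kappa-1$. Hence the operator
$$H:L^1(\nu)\to\ell_1^n,\qquad Hf=\Big(\int h_if\Big)_{i\le n},$$
has norm at most $\kappa-1$.

For every $j$ we have the pointwise inequality
$$|\kappa g_j-h_j|+\sum_{i\ne j}|h_i|\le1. \tag{2}$$
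Indeed, at a point where $h_i=0$ for all $i\ne j$, the left side equals $\min(\kappa|g_j|,1)$. At a point where $h_i\ne0$ for some $i\ne j$, it equals $\kappa|g_j|+\kappa|g_i|-1\le1$.

Using $\int g_jf_j=1$ and (2), we get
$$\|\kappa e_j-HTe_j\|=\Big|\int(\kappa g_j-h_j)f_j\Big|+\sum_{i\ne j}\Big|\int h_if_j\Big|\le\|f_j\|\le\alpha.$$
Thus $\|\kappa\,\mathrm{Id}-HT\|\le\alpha<\kappa$. So $HT$ is invertible, with $\|(HT)^{-1}\|\le1/(\kappa-\alpha)$. The operator $(HT)^{-1}H$ is the required left inverse.

Now let the domain be any $L^1(\mu)$. Consider the subspaces $Z$ spanned by finitely many disjoint integrable indicator functions. They form a directed family with dense union, and each is isometric to some $\ell_1^n$. We therefore have operators $R_Z:L^1(\nu)\to Z$ with $R_ZT|_Z=\mathrm{Id}_Z$ and $\|R_Z\|\le(\kappa-1)/(\kappa-\alpha)$.

Take a cluster point of this net for pointwise weak\* convergence in $L^1(\mu)^{**}$, and compose it with the norm-one band projection of $L^1(\mu)^{**}$ onto $L^1(\mu)$. This gives a left inverse $R$ of $T$ with the same bound. Then $TR$ is a projection onto the range of $T$, of norm at most $\Lambda(\alpha)$. ∎

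## 3. Proof of Theorem 1(b) and (c)

Let $(V,E)$ be a finite simple $D$-regular graph. Orient each edge $e$ arbitrarily, and call its endpoints $e^-$ and $e^+$. Given $\sigma:E\to\mathbb G$, define
$$\nabla:\ell_1(V)\to\ell_1(E),\qquad \nabla x(e)=\frac1D\big(x(e^-)-\sigma_e\,x(e^+)\big).$$
Clearly $\|\nabla\|\le1$. We show that large degree allows $\nabla$ to have distortion close to $\kappa$, while large girth rules out good projections.

We use three standard results.

* **Erdős–Sachs [ES].** For every $D\ge3$ there are finite $D$-regular graphs of arbitrarily large girth.
* **Hoeffding's inequality [H].** Suppose $N$ independent real random variables have nonnegative means, and each takes values in an interval of length $2$. For $t>0$, their sum is at most $-t$ with probability at most $\exp(-t^2/(2N))$.
* **The local lemma [AS, Lemma 5.1.1].** Let $(\mathcal B_i)$ be finitely many events, each $\mathcal B_i$ mutually independent of the events $\mathcal B_j$ with $j\notin N(i)\cup\{i\}$. Suppose there are $p_i\in[0,1)$ with $\mathbb P(\mathcal B_i)\le p_i\prod_{j\in N(i)}(1-p_j)$. Then with positive probability no $\mathcal B_i$ occurs.

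### 3.1. Choosing $\sigma$

The use of the local lemma on connected sets follows Bilu and Linial [BL].

**Lemma 5.** *For every $\varepsilon>0$ there is $D_0$ such that every finite $D$-regular graph with $D\ge D_0$ admits $\sigma$ with*
$$\|\nabla x\|\ge(\theta-\varepsilon)\|x\|\qquad(x\in\ell_1(V)).$$

*Proof.* For scalars $a,b$ put $\Delta(a,b)=|a-b|-\theta(|a|+|b|)$. This function is positively homogeneous, is $2$-Lipschitz in each variable, and is at least $-(|a|+|b|)$. It has two further properties.

(i) $\mathbb E\,\Delta(a,wb)\ge0$ for $w$ uniform on $\mathbb G$. Indeed,
$$\mathbb E|a-wb|=\mathbb E\big||a|+w|b|\big|=\mathbb E\big||b|+w|a|\big|,$$
and by convexity this is at least $\frac12(|a|+|b|)\,\mathbb E|1+w|$.

(ii) $\Delta(a,b)\ge0$ if $|a|\ge5|b|$ or $|b|\ge5|a|$. Indeed, in that case $|a-b|\ge\frac23(|a|+|b|)$, and $\theta<\frac23$.

Write $\Delta_e(x)=\Delta(x(e^-),\sigma_ex(e^+))$, so that
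$$\sum_{e\in E}\Delta_e(x)=D\big(\|\nabla x\|-\theta\|x\|\big). \tag{3}$$
Fix $L>5$ with $(1+\log5)/\log L\le\varepsilon$. For $W\subset V$, let $E(W)$ be the set of edges with both endpoints in $W$.

*Step 1. If $D$ is large enough in terms of $L$, there is $\sigma$ such that*
$$\sum_{e\in E(W)}\Delta_e(y)\ge-\frac{D|W|}{L}\qquad\text{whenever }W\subset V\text{ and }|y|\le1\text{ on }W. \tag{4}$$

Choose the $\sigma_e$ independently and uniformly in $\mathbb G$. Let $\mathcal N$ be a finite $1/(4L)$-net in the scalar unit ball. For each nonempty connected $W\subset V$, let $\mathcal B_W$ be the event that the sum in (4) is less than $-D|W|/(2L)$ for some $y\in\mathcal N^W$.

For fixed $y$, the sum has at most $D|W|/2$ independent terms. Each ranges in an interval of length $2$ and has nonnegative mean by (i). For large $D$, Hoeffding's inequality therefore gives
$$\mathbb P(\mathcal B_W)\le\Big(|\mathcal N|\,e^{-D/(4L^2)}\Big)^{|W|}\le(6D^2)^{-|W|}.$$

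The event $\mathcal B_W$ is mutually independent of the events $\mathcal B_{W'}$ with $W'\cap W=\emptyset$. A given vertex lies in at most $D^{2k}$ connected sets of size $k$, since each such set is determined by a walk around a spanning tree. Put $p_W=(4D^2)^{-|W|}$. Then $\sum_{W'\ni v}p_{W'}\le1/3$ for each vertex $v$, so
$$p_W\prod_{W'\cap W\ne\emptyset}(1-p_{W'})\ge p_W\,(2/3)^{|W|}=(6D^2)^{-|W|}.$$
By the local lemma, some $\sigma$ avoids all the events $\mathcal B_W$.

Rounding $y$ to $\mathcal N^W$ changes each term by at most $1/L$, and hence changes the sum by at most $D|W|/(2L)$. This proves (4) for connected $W$. Summing over components gives (4) in general.

*Step 2. Passing to arbitrary vectors.* Given $x\in\ell_1(V)$, put
$$W_t=\{v:t\le|x(v)|\le Lt\},\qquad \tau_e=\frac1{\log L}\int_0^\infty 1_{\{e\in E(W_t)\}}\,\frac{dt}t\in[0,1].$$
Apply (4) to $x/(Lt)$ on $W_t$, and integrate. This gives
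$$\sum_e\tau_e\Delta_e(x)\ge-\frac{D}{\log L}\int_0^\infty|W_t|\,dt\ge-\frac{D\|x\|}{\log L}.$$

If $\Delta_e(x)<0$, then by (ii) the moduli of $x$ at the endpoints of $e$ are nonzero and within a factor $5$ of each other. In that case $\tau_e\ge1-\log5/\log L$. Hence, for every edge,
$$(1-\tau_e)\Delta_e(x)\ge-\frac{\log5}{\log L}\big(|x(e^-)|+|x(e^+)|\big).$$
Adding these estimates gives
$$\sum_e\Delta_e(x)\ge-\frac{1+\log5}{\log L}\,D\|x\|\ge-\varepsilon D\|x\|.$$
The lemma follows from (3). ∎

### 3.2. A lower bound for projections

The next proof is a trace computation. It is in the spirit of the path-length lower bounds for multicommodity flows on expanders [LR].

**Lemma 6.** *Let $r\ge1$ be an integer. Suppose that $D\ge3$, that the girth exceeds $2r+1$, and that $\|\nabla x\|\ge\|x\|/4$ for all $x$. For $\eta\ge0$ define*
$$T:\ell_1(V)\to\ell_1(E)\oplus_1\ell_1(V),\qquad Tx=(\nabla x,\eta x).$$
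*Then every projection $P$ onto the range of $T$ satisfies*
$$\|P\|\ge\Big(\frac{\eta}{1+\eta-2/D}+\frac6r\Big)^{-1}.$$

*Proof.* Write $P=TR$, where $RT=\mathrm{Id}$ and $\|R\|\le4\|P\|$. Let $R_1$ and $R_2$ be the restrictions of $R$ to the two summands. Then
$$R_1\nabla+\eta R_2=\mathrm{Id}. \tag{5}$$
Put $n=|V|$ and $\chi(u,v)=(1-d(u,v)/r)_+$, where $d$ is the graph distance.

The ball of radius $r$ about a vertex $v$ induces a tree. So there is a $\mathbb G$-valued function $\omega_v$ on this ball with $\omega_v(v)=1$ and $\omega_v(e^-)=\sigma_e\omega_v(e^+)$ on all its edges. Let $x_v=\chi(\cdot,v)\,\omega_v$, extended by zero. Since $x_v$ vanishes at distance $r$ from $v$, we have
$$x_v(v)=1,\qquad|\nabla x_v(e)|\le\frac1{rD}\quad\text{for every }e\in E.$$

Apply (5) to $x_v$, evaluate at $v$, and sum over $v$. Writing $y_u=R_21_{\{u\}}$ and $z_u=\chi(u,\cdot)\,y_u$, and using $|E|=nD/2$, we obtain
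$$n\le\frac1{rD}\sum_{e\in E}\|R_11_{\{e\}}\|+\eta\sum_{u,v}\chi(u,v)|y_u(v)|\le\frac{2n\|P\|}r+\eta\sum_u\|z_u\|. \tag{6}$$

We now bound $\|z_u\|$. The vector $z_u$ is supported on the tree induced by the ball of radius $r$ about $u$. On each edge, apply to $z_u$ the inequality
$$|a-\sigma_e b|\ge|a|+|b|-2\min(|a|,|b|).$$
The minimum vanishes on edges outside the tree. On an edge of the tree, bound it by the modulus at the endpoint farther from $u$. Each vertex is used at most once in this way. Hence $\|\nabla z_u\|\ge(1-2/D)\|z_u\|$, and so
$$\|Tz_u\|\ge(1+\eta-2/D)\|z_u\|.$$

On the other hand, $\chi(u,\cdot)$ takes values in $[0,1]$ and changes by at most $1/r$ along an edge. Therefore $|z_u|\le|y_u|$ and
$$|\nabla z_u(e)|\le|\nabla y_u(e)|+\frac{|y_u(e^+)|}{rD}.$$
Since $Ty_u=P(0,1_{\{u\}})$, it follows that
$$\|Tz_u\|\le\|Ty_u\|+\frac{\|y_u\|}r\le\Big(1+\frac4r\Big)\|P\|.$$

Substituting in (6) gives
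$$1\le\|P\|\Big(\frac2r+\frac{\eta}{1+\eta-2/D}\Big(1+\frac4r\Big)\Big).$$
Since $\eta/(1+\eta-2/D)\le1$, the lemma follows. ∎

### 3.3. Conclusion

*Proof of (b).* The case $\alpha=1$ is trivial. For $1<\alpha<\kappa$ put $\eta_0=(1-\alpha\theta)/(\alpha-1)>0$. Then
$$1+\eta_0=\alpha(\theta+\eta_0),\qquad\frac{1+\eta_0}{\eta_0}=\Lambda(\alpha).$$
Fix $\eta>\eta_0$, and choose $\varepsilon\in(0,1/4]$ with $1+\eta\le\alpha(\theta-\varepsilon+\eta)$. Take a $D$-regular graph of girth greater than $2r+1$, with $D$ large, and choose $\sigma$ by Lemma 5. For $T$ as in Lemma 6, the operator $T/(\theta-\varepsilon+\eta)$ satisfies (1).

As $D,r\to\infty$, the lower bound of Lemma 6 tends to $(1+\eta)/\eta$. Letting $\eta\downarrow\eta_0$ shows that $\Lambda(\alpha)$ cannot be lowered. A better bound for left inverses would give a better bound for projections, so that bound is also optimal.

*Proof of (c).* We have $\Lambda(\alpha)\to\infty$ as $\alpha\uparrow\kappa$. So by (b) there are operators $T_k:\ell_1^{n_k}\to\ell_1^{N_k}$, satisfying (1) with $\alpha=\kappa$, whose ranges admit no projection of norm less than $k$. Their $\ell_1$-sum $T:\ell_1\to\ell_1$ satisfies (1) with $\alpha=\kappa$. A bounded projection onto its range would compress to uniformly bounded projections onto the ranges of the $T_k$. Hence there is none.

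Finally, let $\widetilde Tf=T\circ f$ on $L^1([0,1];\ell_1)$, a space isometric to $L^1$. It satisfies (1) with $\alpha=\kappa$. If $\widetilde P$ were a bounded projection onto its range, then
$$y\mapsto\int_0^1\widetilde P(1\otimes y)\,dm$$
would be a bounded projection onto the range of $T$. ∎

## 4. Proof of Theorem 2

If $\alpha\ge\kappa$, the asserted bound is at least $\alpha+1$, and $J=\mathrm{Id}$ works. So assume $\alpha<\kappa$.

As in [GKL], we use Kalton's representation [K, Theorem 3.1]. It provides a weak\*-Borel family $(\mu_s)$ of measures on $[0,1]$ such that, for each $f\in L^1$ and each Borel set $B$,
$$Tf(s)=\int f\,d\mu_s\ \text{ a.e.},\qquad\int_0^1|\mu_s|(B)\,ds\le\|T\|\,m(B).$$
Define a finite measure on $[0,1]^2$ by $d\rho(s,t)=d|\mu_s|(t)\,ds$. Its second marginal has a density $b\le\alpha$.

For each $n$, apply Lemma 4 to the functions $T1_I/m(I)$, where $I$ runs over the dyadic partition of mesh $2^{-n}$. Choose Borel versions of the resulting functions $g_I$ that satisfy the inequalities of the lemma everywhere. Put $G_n(s,t)=|g_I(s)|$ for $t\in I$. These functions have the following properties.

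* $0\le G_n\le1$.
* If $t\ne t'$, then $G_n(s,t)+G_n(s,t')\le2\theta$ for all large $n$.
* For a dyadic interval $I$ and all large $n$, we have $m(I)\le\int_{[0,1]\times I}G_n\,d\rho$. This follows by summing the identities $m(I')=\int g_{I'}T1_{I'}$ over the dyadic intervals $I'\subset I$ of length $2^{-n}$.

By weak compactness in $L^2(\rho)$ and Mazur's theorem, there are $\widetilde G_n\in\operatorname{conv}\{G_k:k\ge n\}$ that converge $\rho$-a.e. Define $G=\liminf\widetilde G_n$ everywhere. Then $0\le G\le1$, and $G(s,t)+G(s,t')\le2\theta$ whenever $t\ne t'$. Moreover,
$$m(B)\le\int_{[0,1]\times B}G\,d\rho \tag{7}$$
for all dyadic intervals $B$, and hence for all Borel sets $B$.

The Borel set $\Gamma=\{G>\theta\}$ contains at most one point $(s,t)$ for each $s$. Let $a$ be the density of the second marginal of $1_\Gamma\rho$, and put
$$T_0f(s)=\int1_\Gamma(s,t)f(t)\,d\mu_s(t).$$
Because the sections of $\Gamma$ have at most one point, $\|T_0f\|=\int a|f|$. Also $\|(T-T_0)f\|\le\int(b-a)|f|$.

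By (7), $1\le a+\theta(b-a)$ almost everywhere. Hence
$$a\ge\frac{\kappa-\alpha}{\kappa-1}>0.$$
So $Jf=T_0(f/a)$ defines an isometric embedding, and
$$\|(T-J)f\|\le\int\big(b-a+|a-1|\big)|f|.$$
Finally,
$$b-a+|a-1|=\max(b-1,\ b+1-2a)\le\frac{\kappa+1}{\kappa-1}(\alpha-1).\qquad∎$$

## 5. Proof of Theorem 3

Smallness of $X$ implies that $X^\perp\subset L^\infty$ contains approximate peak functions. This lets us adapt the method of Amir [Am] and Cambern [Ca], which Cengiz [Ce] and Jarosz [J] developed for subspaces of $C(K)$. A related duality between "poor" and "rich" subspaces appears in [KSW].

In this section, sets are taken modulo null sets.

### 5.1. Peak functions

Call $g\in L^\infty$ an *$(F,\varepsilon)$-peak* if $\|g-\varphi\|_\infty\le\varepsilon$ for some $\varphi$ such that $0\le\varphi\le1_F$ and $\varphi=1$ on a non-null set. We call $\varphi$ a *profile* of $g$.

**Lemma 7.** *If $X$ is small, then $X^\perp$ contains an $(F,\varepsilon)$-peak for every non-null $F$ and every $\varepsilon>0$.*

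*Proof.* For non-null $F$, the map $g\mapsto g1_{F^c}$ is not bounded below on $X^\perp$. Otherwise its preadjoint $Q_X|_{L^1(F^c)}$ would be onto. That would give $L^1=X+L^1(F^c)$, and so $1_FX=L^1(F)$.

Fix an integer $N\ge\max(3,2/\varepsilon)$ and put $F_0=F$. Inductively choose $g_k\in X^\perp$ of norm one with $|g_k|\le1/N$ off $F_{k-1}$. After multiplying $g_k$ by an element of $\mathbb G$, the set $F_k=\{|g_k-1|\le1/N\}$ is non-null. It is contained in $F_{k-1}$, and
$$|g_k-1_{F_k}|\le\frac1N+1_{F_{k-1}\setminus F_k}.$$
Thus $\frac1N\sum_{k=1}^Ng_k$ is within $2/N$ of the profile $\frac1N\sum_{k=1}^N1_{F_k}$. ∎

### 5.2. An automorphism of the measure algebra

Assume the hypotheses of Theorem 3(a). Put $A=S^*:Y^\perp\to X^\perp$ and $A'=\lambda A^{-1}$. Both operators multiply norms by a factor between $1$ and $\lambda$. Since $A=\lambda(A')^{-1}$, their roles are symmetric.

Fix $\varepsilon=(2-\lambda)/20$. Taking suprema in the measure algebra, define
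$$\Phi(F)=\bigvee\big\{\{|Ag|>1-2\varepsilon\}:\ g\in Y^\perp\text{ is an }(F,\varepsilon)\text{-peak}\big\},$$
with $\Phi(\emptyset)=\emptyset$. Define $\Psi$ in the same way from $A'$ and $X^\perp$. Both maps are increasing.

Let $g,g'\in Y^\perp$ be peaks with parameter $\varepsilon$ for two disjoint sets. Then $\|g+wg'\|\le1+2\varepsilon$ for all $w\in\mathbb G$, so
$$|Ag|+|Ag'|\le\lambda+4\varepsilon<2(1-2\varepsilon). \tag{8}$$
Thus $\Phi$ maps disjoint sets to disjoint sets, and so does $\Psi$.

**Claim.** *If $F$ is non-null, then $\Psi\Phi(F)\cap F$ is non-null.*

Take an $(F,\varepsilon)$-peak $g\in Y^\perp$. Choose $c$ in the essential range of $Ag$ with $|c|=\|Ag\|$, so that $1-\varepsilon\le|c|\le3$. The set $E=\{|Ag-c|<\varepsilon\}$ is non-null and lies in $\Phi(F)$.

Take an $(E,\varepsilon)$-peak $f\in X^\perp$, with profile $\psi$. The set $F'=\{|A'f|>1-2\varepsilon\}$ is non-null and lies in $\Psi\Phi(F)$. Suppose it is disjoint from $F$, and take an $(F',\varepsilon)$-peak $g'\in Y^\perp$.

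The identity
$$Ag-2cf=(1-2\psi)Ag+2\psi(Ag-c)+2c(\psi-f)$$
gives $|Ag-2cf|\le|Ag|+8\varepsilon$. By (8),
$$\|Ag'+w(Ag-2cf)\|\le\lambda+12\varepsilon\qquad(w\in\mathbb G).$$
Applying the contraction $A^{-1}$, we obtain
$$|g'|+\Big|g-\frac{2c}\lambda A'f\Big|\le\lambda+12\varepsilon\quad\text{a.e.}$$
On a non-null subset of $F'$ we have $|g'|\ge1-\varepsilon$, $|g|\le\varepsilon$ and $|2cA'f/\lambda|\ge2/\lambda-6\varepsilon$. Hence $1+2/\lambda\le\lambda+20\varepsilon=2$. This contradicts $\lambda<2$ and proves the Claim.

Apply the Claim to $F\setminus\Psi\Phi(F)$. By monotonicity that set must be null, so $F\subset\Psi\Phi(F)$. The same holds for $F^c$, and $\Psi\Phi$ preserves disjointness. Therefore $\Psi\Phi(F)=F$. By symmetry, $\Phi\Psi$ is also the identity.

So $\Phi$ is an order automorphism of the measure algebra, and hence a Boolean automorphism that preserves all suprema. It induces a weak\*-continuous isometric algebra automorphism $C$ of $L^\infty$ with $C1_F=1_{\Phi(F)}$.

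### 5.3. Proof of Theorem 3(a)

Let $(g_k)$ be weak\* dense in the unit ball of $Y^\perp$. We show that for each $n$,
$$M_n(s):=\min_{u\in\mathbb G}\max_{k\le n}|Ag_k(s)-u\,Cg_k(s)|\le\lambda-1\quad\text{a.e.} \tag{9}$$

Suppose not. Then $E_0=\{M_n>\lambda-1+11\delta\}$ is non-null for some $\delta\in(0,\varepsilon]$. Choose a non-null $F\subset\Psi(E_0)$ and scalars $c_k$ with $|c_k|\le1$ such that $|g_k-c_k|\le\delta$ on $F$ for all $k\le n$. Then $|Cg_k-c_k|\le\delta$ on $\Phi(F)$.

Let $g\in Y^\perp$ be an $(F,\delta)$-peak with profile $\varphi$. For $w\in\mathbb G$, the function $g_k+(w-c_k)g$ is within $3\delta$ of $(1-\varphi)g_k+\varphi w$, which has norm at most $1$. Applying $A$ and maximizing over $w$ gives
$$|Ag_k-c_kAg|+|Ag|\le\lambda(1+3\delta)\le\lambda+6\delta.$$

The set $E=\{|Ag|>1-2\delta\}$ is non-null, and $E\subset\Phi(F)\subset E_0$. On $E$ put $u=Ag/|Ag|$, so that $|Ag-u|\le|Ag|-1+4\delta$. Then on $E$, for all $k\le n$,
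$$|Ag_k-u\,Cg_k|\le|Ag_k-c_kAg|+|Ag-u|+\delta\le\lambda-1+11\delta.$$
This contradicts $E\subset E_0$, and (9) follows.

By (9) and compactness of $\mathbb G$, for almost every $s$ there is $u\in\mathbb G$ with $|Ag_k(s)-u\,Cg_k(s)|\le\lambda-1$ for all $k$. With Borel versions of the functions, the set of such pairs $(s,u)$ is Borel. So von Neumann's selection theorem gives a measurable choice $u(s)$.

The map $g\mapsto u\,Cg$ is a weak\*-continuous surjective isometry of $L^\infty$. It is therefore the adjoint of a surjective isometry $J$ of $L^1$. By weak\* density and weak\* continuity,
$$\|Ag-J^*g\|\le(\lambda-1)\|g\|\qquad(g\in Y^\perp).$$
This says exactly that $\|SQ_X-Q_YJ\|\le\lambda-1$.

For $x\in B_X$ and $y\in B_Y$ it follows that
$$\operatorname{dist}(Jx,Y)\le\lambda-1,\qquad\operatorname{dist}(y,JX)\le\|SQ_XJ^{-1}y\|\le\lambda-1.$$
For a vector of norm at most one, the distance to the unit ball of a subspace is at most twice the distance to that subspace. Hence $d_H(JB_X,B_Y)\le2(\lambda-1)$. ∎

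**Remark.** Suppose in addition that every operator $K:L^1\to L^1/Y$ lifts to an operator on $L^1$ of norm at most $M\|K\|$, and that $M(\lambda-1)<1$. Let $W$ be such a lifting of $SQ_X-Q_YJ$. Then $U=J+W$ is invertible and $Q_YU=SQ_X$, so $UX=Y$. This gives [GKL, Corollary IV.8] with the explicit range $\lambda<1+1/M$.

### 5.4. Proof of Theorem 3(b)

We work in $L^1([0,1]^2)$, identified with $L^1$ by a measure isomorphism. The functions that depend only on the first variable form a small subspace [GKL, Section III]. It contains an isometric copy $Z$ of $\ell_1\oplus_1L^1$ that is the range of a conditional expectation: take the functions that are constant on each of infinitely many intervals partitioning $[0,1/2)$. All subspaces of $Z$ are small. There is a contraction $\Pi:L^1([0,1]^2)\to L^1$ with $\Pi(a,f)=f$ for $(a,f)\in Z$.

Let $q:\ell_1\to L^1$ map the open unit ball onto the open unit ball. For $0<t<1$ put
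$$Y=\{(a,f)\in Z:qa=0\},\qquad X=\{(a,f)\in Z:qa+tf=0\}.$$
Then $X$ is isomorphic to $\ell_1$, while $Y$ contains $L^1$. So $X$ and $Y$ are not isomorphic.

Let $\iota:L^1\to Z/Y$ be the surjective isometry determined by $Q_Y(a,f)=\iota qa$, and put $Q=Q_Y+t\,\iota\Pi$. If $Qh=0$, then $Q_Yh\in Z/Y$, so $h\in Z$. On $Z$ we have $Q(a,f)=\iota(qa+tf)$. Thus $\ker Q=X$.

Since $\|Q-Q_Y\|\le t$, we have
$$(1-t)\|g\|\le\|Q^*g\|\le(1+t)\|g\|\qquad(g\in Y^\perp).$$
So $Q$ is onto, and it induces an isomorphism between the quotients by $X$ and by $Y$ with distortion at most $(1+t)/(1-t)$. This is less than $\lambda$ when $t$ is small. ∎

## References

[Al] D. E. Alspach, *Small into isomorphisms on $L_p$ spaces*, Illinois J. Math. 27 (1983), 300–314.

[Am] D. Amir, *On isomorphisms of continuous function spaces*, Israel J. Math. 3 (1965), 205–210.

[AS] N. Alon and J. H. Spencer, *The Probabilistic Method*, 4th ed., Wiley, 2016.

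[B] J. Bourgain, *A counterexample to a complementation problem*, Compositio Math. 43 (1981), 133–144.

[BL] Y. Bilu and N. Linial, *Lifts, discrepancy and nearly optimal spectral gap*, Combinatorica 26 (2006), 495–519.

[Ca] M. Cambern, *On isomorphisms with small bound*, Proc. Amer. Math. Soc. 18 (1967), 1062–1066.

[Ce] B. Cengiz, *A generalization of the Banach–Stone theorem*, Proc. Amer. Math. Soc. 40 (1973), 426–430.

[D] L. E. Dor, *On projections in $L_1$*, Ann. of Math. 102 (1975), 463–474.

[ES] P. Erdős and H. Sachs, *Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl*, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe 12 (1963), 251–257.

[GKL] G. Godefroy, N. J. Kalton and D. Li, *Operators between subspaces and quotients of $L^1$*, Indiana Univ. Math. J. 49 (2000), 245–286. Theorem numbers refer to arXiv:math/9902007.

[H] W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963), 13–30.

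[J] K. Jarosz, *Perturbations of Banach Algebras*, Lecture Notes in Math. 1120, Springer, 1985.

[K] N. J. Kalton, *The endomorphisms of $L_p$ $(0\le p\le1)$*, Indiana Univ. Math. J. 27 (1978), 353–381.

[KSW] V. Kadets, V. Shepelska and D. Werner, *Quotients of Banach spaces with the Daugavet property*, arXiv:0806.1815.

[LR] T. Leighton and S. Rao, *Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms*, J. ACM 46 (1999), 787–832.

[W] D. Werner, *Nigel Kalton's work in isometrical Banach space theory*, arXiv:1103.3153.
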